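# SU(2)-bundles over 3-connected 8-complexes: a short proof by transfer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basu, Ghosh and Sau determined which stable invariants occur for total spaces of principal $SU(2)$-bundles over a 3-connected 8-dimensional Poincaré complex. We give a short proof using one Pontryagin–Thom collapse and one quadratic congruence. It needs no K-theory, and it lowers their rank hypotheses $k\ge5$ and $k\ge7$ to the optimal $k\ge3$. We also give a short proof of their classification of the 11-dimensional complexes involved.

## 1. Introduction

### Notation

We use the following groups [T]:
$$\pi_7(S^4)=\mathbb Z\{\nu\}\oplus\mathbb Z/12\{\nu'\},\qquad \pi_{10}(S^4)=\mathbb Z/24\{\nu\nu_7\}\oplus\mathbb Z/3\{\nu'\nu_7\},$$
$$\pi_{10}(S^7)=\pi_3^s=\mathbb Z/24\{\nu_7\},\qquad \pi_6^s=\mathbb Z/2\{\nu^2\}.$$
Here $\nu$ is the Hopf map and $\nu_7=\Sigma^3\nu$. The class $\nu'=[\iota_4,\iota_4]-2\nu$ is a suspension, and is stably $-2\nu$.

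Let $M=W\cup_Le^8$ be a 3-connected Poincaré complex, where $W$ is a wedge of $k$ four-spheres. Let $H=H^4(M;\mathbb Z)$, with its unimodular intersection form $x\cdot y$, and write $x^2=x\cdot x$. A class $x\in H$ defines a map $\hat x:W\to S^4$, and
$$\hat x\circ L=x^2\,\nu+l(x)\,\nu',\qquad l(x)\in\mathbb Z/12 .$$
The stable class $\tau(x)\in\mathbb Z/24$ of this composite is linear in $x$. We can therefore choose $w\in H$ with
$$w\cdot x\equiv\tau(x)=x^2-2l(x)\pmod{24}.\tag{1}$$
In particular $x^2\equiv w\cdot x\pmod 2$.

Let $\sigma$ be the largest divisor of 24 with $w\in\sigma H$, and put $s=\gcd(\sigma,8)$. The form is even exactly when $\sigma$ is even. Let $\mathcal P(M)$ be the set of principal $SU(2)$-bundles over $M$ with 3-connected total space.

Let $\mathcal E_r$ be the class of Poincaré complexes $E=X\cup_\phi e^{11}$ with $X=\bigvee^r(S^4\vee S^7)$. The stable class of $\phi$ lies in $(\pi_3^s)^r\oplus(\pi_6^s)^r$ and gives two invariants.

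- $\lambda(E)$ is the positive divisor of 24 generating the subgroup $\{g\circ\phi\mid g:X\to S^7\}$ of $\mathbb Z/24$. Thus values of $\lambda$ are residues mod 24 up to units, and 24 stands for 0.
- When $\lambda(E)$ is even, $\epsilon_s(E)$ is 0 if the $\pi_6^s$-components vanish, and 1 otherwise. Equivalently, $\epsilon_s(E)=0$ if and only if $\phi$ is stably divisible by 2.

### Previous results

Duan and Liang [DL] treated circle bundles over simply connected 4-manifolds. Basu and Ghosh [BG] constructed $S^3$-fibrations $\#^{k-1}(S^4\times S^7)\to M$, which need not be principal. Chenery and Theriault [CT] study the related problem of pulling back sphere fibrations over connected sums.

The best results I know on $\mathcal P(M)$, and the only proofs, are those of Basu, Ghosh and Sau [BGS]. Their main theorem is the following.

**Theorem D** [BGS]. *For every $E\in\mathcal P(M)$, $\lambda(E)$ is a multiple of $\sigma$. Moreover:*

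1. *If the form is odd and $k\ge7$, every multiple of $\sigma$ occurs.*
2. *If the form is even, then $\epsilon_s(E)=0$ for every $E\in\mathcal P(M)$.*
3. *If $k\ge7$, both $\sigma$ and $3\sigma$ occur.*
4. *If $s\in\{2,4\}$ and $k\ge5$, some $\lambda\equiv0\pmod 8$ occurs if and only if $(H_8)$ holds.*
5. *If $s=2$ and $k\ge5$, some $\lambda\equiv4\pmod 8$ occurs if and only if $(H_4)$ holds.*

The two hypotheses are as follows.

- $(H_8)$: modulo 8, $(\ker\tau)^\perp$ is generated by $sx$ for some $x$ with $x^2\equiv0\pmod{16/s}$.
- $(H_4)$: modulo 4, $(\ker\tau)^\perp$ is generated by $2x$ for some $x$ with $x^2\equiv\tau(x)\equiv0$ or $4\pmod 8$.

Their Theorem A says that $\mathcal P(M)\neq\emptyset$ for $k\ge3$. Their Theorem B says that if $\sigma=24$, every $E\in\mathcal P(M)$ is homotopy equivalent to $\#^{k-1}(S^4\times S^7)$. Their Theorem C gives normal forms for $\mathcal E_r$.

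Their proof of Theorem D computes $e$-invariants in adapted bases, using the complex and real K-theory of $M$ and of a Thom space. It also draws on the normal forms and on results about integral forms. Theorem A is proved separately, using [BG] and a case analysis.

### What is new

We prove the following two statements, which contain Theorems A and D.

**Theorem 1.**

(a) *A class $\psi\in H$ is the Euler class of a bundle in $\mathcal P(M)$ if and only if it is primitive and $\psi^2\equiv w\cdot\psi\pmod{24}$.*

(b) *The total space $E$ of any such bundle lies in $\mathcal E_{k-1}$ up to homotopy, and $\lambda(E)$ is the largest $d\mid24$ with $w\in\mathbb Z\psi+dH$.*

(c) *If $\lambda(E)$ is even, then $\epsilon_s(E)=0$.*

Part (a) and its proof are from [BGS], and (b) is a basis-free form of their formula. Part (c) is new for odd forms.

Call $M$ **exceptional** if $s\in\{2,4\}$ and $(w/s)^2\not\equiv0\pmod{16/s}$. This does not depend on the choice of $w$.

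**Theorem 2.** *Let $k\ge3$. Then*
$$\{\lambda(E)\mid E\in\mathcal P(M)\}=\begin{cases}\{\sigma,\ \gcd(3\sigma,24)\}&\text{if $M$ is exceptional,}\\ \{d:\ \sigma\mid d\mid24\}&\text{otherwise.}\end{cases}$$

The main simplification is that the transfer, a stable map $\Sigma^3M\to E$, carries $L$ to $\pm\phi$. This replaces all the K-theory. The transfer is classical (Boardman; see Becker–Schultz [BS]), and we construct it directly.

Sections 2 and 3 contain the whole proof of Theorems A and D. Section 4 is not needed for them. It proves Theorems B and C.

## 2. Proof of Theorem 1

**Existence.** The bundle over $W$ with Euler class $\psi$ is classified by $\hat\psi:W\to S^4\subset\mathbb HP^\infty$. Since $\pi_7(\mathbb HP^\infty)=\pi_7(S^4)/\mathbb Z\nu$, it extends over $M$ exactly when $l(\psi)=0$. By (1), this is the stated congruence. The total space is 3-connected exactly when $\psi:\pi_4(M)\to\pi_3(S^3)$ is onto, that is, when $\psi$ is primitive. This proves (a).

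**The transfer.** Let $p:E\to M$ be such a bundle. It is the sphere bundle of a 4-plane bundle $\xi$, and $p^*\xi$ is trivial because $p$ is principal. Choose $\eta$ with $\xi\oplus\eta=M\times\mathbb R^n$. After adding $\mathbb R^4$ to $\eta$, we may assume that $p^*\eta$ is trivial.

The complement of $\eta$ in $M\times\mathbb R^n$ is then $(0,\infty)\times p^*\eta\cong E\times\mathbb R^{n-3}$. One-point compactification gives a cofibre sequence
$$\operatorname{Th}(\eta)\longrightarrow\Sigma^nM_+\xrightarrow{\ t\ }\Sigma^{n-3}E_+ .$$
Under the Thom isomorphisms, the first map induces multiplication by the Euler class of $\xi$. So the cohomology sequence is the Gysin sequence
$$\cdots\to H^{j+3}(M)\to H^{j+3}(E)\xrightarrow{t^*}H^j(M)\xrightarrow{\ \psi\ }H^{j+4}(M)\to\cdots .$$
As $\psi$ is primitive, the reduced cohomology of $E$ is concentrated in degrees 4, 7 and 11, with
$$H^4(E)\cong H/\mathbb Z\psi,\qquad t^*:H^7(E)\xrightarrow{\cong}\psi^\perp,\qquad t^*:H^{11}(E)\xrightarrow{\cong}H^8(M).\tag{2}$$

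**The skeleton.** The space $E$ is a Poincaré complex, being a sphere bundle over one. Take a minimal cell structure $E\simeq X\cup_\phi e^{11}$, with 4-skeleton $V$ and 7-skeleton $X$.

By cellular approximation, $p$ maps $X$ to $W$. Its restriction $V\to W$ embeds $H_4(V)$ as the summand $\ker\psi$, so it has a left homotopy inverse. Thus $V$ is a homotopy retract of $X$. The attaching maps of the 7-cells are null in $X$, and hence in $V$. So $E\in\mathcal E_{k-1}$.

**The formula.** Regard $t$ as a cellular stable map $\Sigma^3M\to E$. It sends $\Sigma^3W$ to $X$, and by (2) it has degree $\pm1$ on the top cell. The relative Hurewicz theorem then gives
$$\phi=\pm\,t\circ\Sigma^3L\quad\text{in }\pi_{10}^s(X).\tag{3}$$
If $g:X\to S^7$ represents $y\in H^7(E)$, then $g\circ t$ represents $t^*y$, so $g\circ\phi=\pm\tau(t^*y)$. By (2), $\lambda(E)$ generates $\tau(\psi^\perp)$.

Unimodularity identifies $\operatorname{Hom}(\psi^\perp,\mathbb Z)$ with $H/\mathbb Z\psi$. Hence $w\cdot\psi^\perp\subset d\mathbb Z$ if and only if $w\in\mathbb Z\psi+dH$. This proves (b).

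**Divisibility by 2.** If the form is even, $L$ is stably divisible by 2, and by (3) so is $\phi$. This is the case of (c) needed for Theorem D.

Suppose that the form is odd and $\lambda(E)$ is even. Then $\psi\equiv w\pmod2$ by (b). The mapping cone of $p$ is $\operatorname{Th}(\xi)$, and the Puppe map $\operatorname{Th}(\xi)\to\Sigma E$ has degree $\pm1$ on the top cell. Since $\Sigma E$ is 4-connected, this map factors through
$$\operatorname{Th}(\xi)/S^4=\Big(\bigvee\nolimits^kS^8\Big)\cup_\chi e^{12}.$$
For the mod 2 Thom class $U$ and $x\in H$, we have $Sq^4(Ux)=U^2x+Ux^2=U(\psi+w)x=0$. Since $Sq^4$ detects odd multiples of $\nu$, the class $\chi$ is divisible by 2. So is its image $\pm\Sigma\phi$. ∎

## 3. Proof of Theorem 2

We use an elementary lifting fact.

**(L)** *In a lattice of rank at least 2, every vector is congruent mod 24 to $d$ times a primitive vector, where $d$ is the largest divisor of 24 dividing it.*

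Indeed, write the vector as $ne_1$ in a suitable basis and take $ne_1+24e_2$.

Put $f(x)=x^2-w\cdot x$, which is always even. Let $(m,p)$ be $(3,3)$ or $(8,2)$. A *solution mod $m$* is an $x\in H\setminus pH$ with $m\mid f(x)$. Its *value* is the largest $d\mid m$ with $w\in\mathbb Z x+dH$. Every value is a multiple of $\gcd(\sigma,m)$. Since $H/(\mathbb Z x+mH)$ is free over $\mathbb Z/m$, we have:

**(V)** *If $x,v$ are independent mod $p$, $d\mid m$, and $w\equiv\pm dv$ modulo $\mathbb Z x+mH$, then $x$ has value $d$.*

By Theorem 1, (L) and the Chinese remainder theorem, the numbers $\lambda(E)$ are exactly the products of a value mod 3 and a value mod 8. We show that every $d$ with $\gcd(\sigma,m)\mid d\mid m$ is a value, except that an exceptional $M$ has only the value $s$ mod 8.

**Modulo 3.** Here $f(x)\equiv(x+w)^2-w^2$. Diagonalize the form over $\mathbb F_3$, and set all but three coordinates of $x+w$ equal to zero. The equation becomes
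$$c_1t_1^2+c_2t_2^2=w^2-c_3t_3^2,\qquad c_i=\pm1 .$$
It is solvable for each $t_3$ by the pigeonhole principle, since each term on the left takes two values. For some $t_3$ the right side is nonzero, and then the solutions $(t_1,t_2)$ come in opposite pairs.

So $f$ has at least four zeros mod 3, and one of them lies off a chosen line containing $w$. That zero has value $\gcd(\sigma,3)$. If $3\nmid\sigma$, then $x=w$ is a solution of value 3.

**Modulo 8, odd form.** Here $w\notin2H$. The summand $w^\perp$ has rank at least 2, so it contains a vector $v$ independent of $w$ mod 2. Note that $v^2\equiv w\cdot v=0\pmod 2$. For $d=2,4,8$,
$$f(w+dv)=d^2v^2\equiv0\pmod8,$$
and $w+dv$ has value $d$ by (V).

For the value 1, choose $z$ with $w\cdot z$ odd. For any $y$,
$$f(y+tz)-f(y)=t(2y-w)\cdot z+t^2z^2,\tag{4}$$
which is congruent to $t$ mod $2t$ for $t=2,4$. Starting from $v$, add $2z$ if necessary, and then $4z$ if necessary. This gives a solution congruent to $v$ mod 2, which has value 1.

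**Modulo 8, even form.** Write $w\equiv su\pmod 8$ with $u\notin2H$, taking $u=w/s$ if $s<8$. The function $f/2$ induces a nonsingular quadratic form on $H/2H$. So $k$ is even, and this form has $2^{k-1}\pm2^{k/2-1}\ge6$ zeros.

Choose $y\not\equiv0,u\pmod2$ with $4\mid f(y)$. Since $w/2\equiv0$ or $u\pmod 2$, there is a $z$ with $(y-w/2)\cdot z$ odd. By (4), $f(y+2z)\equiv f(y)+4\pmod8$. So one of $y$ and $y+2z$ is a solution.

By (V), every solution $x\not\equiv u\pmod2$ has value $s$. In particular, $s$ is a value. It remains to examine $x=u+2v$ when $s=2$ or $4$.

- If $s=2$, then $f(x)=4v^2-u^2\equiv-u^2\pmod8$. If $8\nmid u^2$ there is no such solution. If $8\mid u^2$, every $v$ gives one. Since $w=2x-4v$, we get the value 8 from $v=0$, and the value 4 from any $v$ independent of $u$ mod 2.
- If $s=4$, then $f(x)\equiv u^2+4\,u\cdot v\pmod8$. Such a solution exists exactly when $4\mid u^2$. It has value 8, since $w=4x-8v$.

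This proves Theorem 2. ∎

**Deduction of Theorems A and D.** Theorem 1 gives $\sigma\mid\lambda(E)$ and D(2). Theorem 2 gives Theorem A, D(1) and D(3). It also gives D(4) and D(5), once we check that each of $(H_8)$ and $(H_4)$ says that $M$ is not exceptional.

Modulo 8 or 4, $(\ker\tau)^\perp$ is generated by $w=su$. In $(H_8)$ the allowed $x$ are those congruent to $\pm u$ mod $8/s$. They satisfy $x^2\equiv u^2\pmod{16/s}$, as required. In $(H_4)$ the allowed $x$ are the vectors $u+2v$. For these, $\tau(x)=2u\cdot x$ is divisible by 4 and $x^2-\tau(x)\equiv-u^2\pmod8$. So $(H_4)$ says that $8\mid u^2$. ∎

The bound $k\ge3$ is optimal, by an example in [BGS]. For the form $x_1^2+x_2^2$ with $w=(3,3)$ there is no solution mod 3, so $\mathcal P(M)$ is empty.

## 4. The classification of $\mathcal E_r$

Let $E_{\lambda,\epsilon,\delta}\in\mathcal E_1$ have attaching map
$$[\iota_4,\iota_7]+\lambda\,\iota_7\nu_7+\epsilon\,\iota_4\nu\nu_7+\delta\,\iota_4\nu'\nu_7 .$$
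Complexes are oriented by their top cells, and connected sum adds attaching maps. Call $(\epsilon,\delta)$ *reduced* for $\lambda$ if
$$0\le\epsilon<\gcd(\lambda+2,12),\qquad0\le\delta<\gcd(\lambda+1,3).$$
For $0\le\lambda\le12$, these are exactly the entries of Table 1 of [BGS].

**Theorem 3.** *Up to orientation-preserving homotopy equivalence, each $E\in\mathcal E_r$ is exactly one of the following.*

(a) *For $r=1$: $E_{\lambda,\epsilon,\delta}$, with $0\le\lambda\le12$ and $(\epsilon,\delta)$ reduced.*

(b) *For $r\ge2$:*
$$E_{\lambda,\epsilon,\delta}\ \#\ E_{0,\hat\epsilon,0}\ \#\ \big(\#^{r-2}E_{0,0,0}\big),$$
*where $\lambda=\lambda(E)$, $(\epsilon,\delta)$ is reduced, $\hat\epsilon\in\{0,1\}$, and $\hat\epsilon=0$ whenever $(\lambda+1)\epsilon$ is odd or $8\mid\lambda$.*

For even $\lambda$, these forms have $\epsilon_s=0$ exactly when $\epsilon$ is even and $\hat\epsilon=0$. They have $\epsilon_s=1$ when either $\epsilon$ is odd and $\hat\epsilon=0$, or $\epsilon$ is even and $\hat\epsilon=1$. Together with odd $\lambda$, these are the three cases of Theorem C of [BGS]. Theorem 3 also shows that the summand $E_{0,1,0}$ is redundant when $8\mid\lambda$.

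As in [BGS], we let self-equivalences of $X$ act on $\phi$. We shorten the calculation by first passing to a quotient group.

### Step 1. Reduction to algebra

Write $X=V\vee V'$ with $V=\bigvee^rS^4$ and $V'=\bigvee^rS^7$. Let $a_1,\dots,a_r$ be a basis of $A=\pi_4(V)$. For $a,c\in A$, put
$$x(a)=a\nu\nu_7,\qquad y(a)=a\nu'\nu_7,\qquad z(a,c)=[a,c]\nu_7 .$$
Hilton's theorem [H] gives
$$\pi_{10}(X)=(A\otimes\pi_7V')\oplus\pi_{10}(V')\oplus\pi_{10}(V).$$
It also says that $\pi_{10}(V)$ is the direct sum of cyclic groups generated by the following elements:

- $x(a_i)$, of order 24, and $y(a_i)$, of order 3;
- $z(a_i,a_j)$ for $i<j$, of order 24;
- $[a_h,[a_i,a_j]]$ for $i<j$ and $i\le h$, of infinite order.

The first component of $\phi$ records the cup product, which is unimodular. So there is a unique basis $b_i$ of $\pi_7(V')$ with
$$\phi=\sum_i[a_i,b_i]+\sum_i\ell(a_i)\,b_i\nu_7+\theta .$$
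The linear map $\ell:A\to\mathbb Z/24$ and the class $\theta\in\pi_{10}(V)$ do not depend on the basis $a_i$.

A self-equivalence of $X$ consists of changes of the two bases and a substitution $b_i\mapsto b_i+\gamma_i$, with arbitrary $\gamma_i\in\pi_7(V)$. The substitution adds $\sum_i([a_i,\gamma_i]+\ell(a_i)\gamma_i\nu_7)$ to $\theta$. Hence oriented homotopy types correspond to isomorphism classes of triples $(A,\ell,\theta)$, with $\theta$ taken in
$$Q=\pi_{10}(V)\big/\big\langle\,[a,\gamma]+\ell(a)\gamma\nu_7\ :\ a\in A,\ \gamma\in\pi_7(V)\,\big\rangle .$$

### Step 2. Whitehead product identities

The function $y$ is additive, and $z$ is symmetric and bilinear. The standard formula $(a+c)\nu=a\nu+c\nu+[a,c]$ and the definition of $\nu'$ give
$$x(a+c)=x(a)+x(c)+z(a,c),\qquad z(a,a)=2x(a)+y(a).\tag{5}$$
It follows that $x(na)=n^2x(a)+\binom n2y(a)$.

Since $\nu'$ is a suspension, $[a,c\nu']=\pm[a,c]\circ\Sigma^3\nu'$ with a universal sign. We normalize the bracket $\pi_4\times\pi_7\to\pi_{10}$ to make this sign $+$, which agrees with [BGS]. Then, for a constant $\kappa\in\{1,13\}$,
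$$[a,c\nu']=-2z(a,c),\qquad[a,c\nu]=\kappa z(a,c)-[c,[a,c]],\tag{6}$$
$$[a,[a,a]]=y(a),\qquad[a,a\nu]=2x(a).\tag{7}$$

For the second formula of (6), work in $S^4\vee S^4$ and put $D=[a,c\nu]-z(a,c)+[c,[a,c]]$. The Jacobi identity gives $2D=[a,[c,c]]+2[c,[a,c]]=0$. Both projections to $S^4$ kill $D$, so $D$ is $0$ or $12z(a,c)$.

For (7), work in $S^4$ and write $T=[\iota,[\iota,\iota]]=mx+ny$, where $x=x(\iota)$ and $y=y(\iota)$. The Jacobi identity gives $3T=0$. The map of degree $-1$ sends $T,x,y$ to $-T,x+y,-y$. So $3m\equiv2m\equiv0\pmod{24}$, and $T=ny$. By (6), $[\iota,\nu]=2x+(1-n)y$. This class dies in $\mathbb HP^\infty$, so it factors through the homotopy fibre $\nu:S^7\to S^4$. It is therefore a multiple of $x$, and $n=1$.

### Step 3. Rank one

Let $\ell(a_1)=\lambda$. By (5)–(7), the group $Q$ is
$$Q_\lambda=\langle x,y\mid24x,\ 3y,\ (\lambda+2)x,\ -4x+(\lambda+1)y\rangle .$$
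If $3\mid\lambda+1$, the relations reduce to $4x=(\lambda+2)x=3y=0$. Otherwise they reduce to $y=\pm4x$ and $12x=(\lambda+2)x=0$. In both cases, the reduced pairs represent each element exactly once.

The automorphism $-1$ of $A$ changes the sign of $\lambda$. It fixes $\lambda$ only for $\lambda=0,12$, and then it acts trivially on $Q_\lambda=\mathbb Z/2$. This proves (a).

### Step 4. Normal forms for $r\ge2$

By (L), we can write $\ell=\lambda\ell_0$, with $\lambda=\lambda(E)$ and $\ell_0:A\to\mathbb Z$ onto. Choose the basis so that $\ell_0(a_1)=1$ and $a_2,\dots,a_r$ span $K=\ker\ell_0$.

If $\ell(c)=0$, then $[c,\gamma]=0$ in $Q$ for every $\gamma$. By (6) and (7), $2x(c)=y(c)=2z(a,c)=0$ for all $a$. The second formula of (6) then gives $z(a,c)=\ell(a)x(c)$. Thus
$$x(a+c)=x(a)+(1+\ell(a))\,x(c),\qquad y(a+c)=y(a).\tag{8}$$
In particular, $x$ is additive on $K$ and kills $2K$.

Triple products are multiples of the $z(a_i,a_j)$ in $Q$. Hence $\theta=\epsilon x(a_1)+\delta y(a_1)+x(c)$ for some $c\in K$. By Step 3 we may take $(\epsilon,\delta)$ reduced. Choosing the basis of $K$ so that $c\equiv\hat\epsilon a_2\pmod2$ gives
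$$\theta=\epsilon\,x(a_1)+\delta\,y(a_1)+\hat\epsilon\,x(a_2).\tag{9}$$

Suppose $\hat\epsilon=1$. The following two changes of basis preserve the values $\ell(a_i)$.

- If $(\lambda+1)\epsilon$ is odd, replace $a_1$ by $a_1+a_2$. By (8), this makes $\hat\epsilon=0$.
- If $8\mid\lambda$ and $\epsilon=0$, replace $a_2$ by $a_2+3a_1$. Here $2x(a_1)=0$, so $x(a_2+3a_1)=x(a_1)+x(a_2)$. This makes $\epsilon=1$, and the first change applies.

This proves existence in (b).

### Step 5. Uniqueness

We use two invariants. First, $\ell_0$ induces a map $q:Q\to Q_\lambda$. With $n=\ell_0(a)$, it is given by
$$q(x(a))=n^2x+\tbinom n2y,\qquad q(y(a))=ny .$$
The group $Q_\lambda$ is killed by 12. So the 2-primary parts of these elements depend only on $n$ mod 2. Their 3-primary parts depend only on $n$ mod 3, and vanish if $3\mid\lambda$. Now $\ell$ determines $\ell_0$ mod $24/\lambda$. Hence the 3-primary part of $q$ is independent of the choice of $\ell_0$, and so is all of $q$ if $8\nmid\lambda$.

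Second, put $\langle a,c\rangle=\ell(a)c+\ell(c)a\in A/2A$. Define $e:\pi_{10}(V)\to A/2A$ on Hilton's generators by
$$x(a)\mapsto(1+\ell(a))a,\qquad y(a)\mapsto0,\qquad z(a,c)\mapsto\langle a,c\rangle,\qquad[b,[a,c]]\mapsto\ell(b)\langle a,c\rangle .$$
These formulas respect multilinearity, symmetry, the Jacobi identity, (5), and $[a,[a,a]]=y(a)$. Those rules express every such element in Hilton's generators. So the formulas hold for all $a,b,c$, and $e$ is independent of the basis.

The group $\pi_7(V)$ is generated by the classes $[b,c]$, $c\nu'$ and $c\nu$. For $\gamma$ of the first two kinds, $e$ kills $[a,\gamma]+\ell(a)\gamma\nu_7$ by its definition and (6). For $\gamma=c\nu$, the image is
$$(1+\ell(c))\big(\langle a,c\rangle+\ell(a)c\big)=(1+\ell(c))\,\ell(c)\,a=0 .$$
So $e$ is defined on $Q$.

On (9) we have
$$q(\theta)=\epsilon x+\delta y,\qquad e(\theta)=(\lambda+1)\epsilon\,a_1+\hat\epsilon\,a_2 .$$
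If $8\nmid\lambda$, then $q$ determines $(\epsilon,\delta)$. When $(\lambda+1)\epsilon$ is even, $\hat\epsilon$ records whether $e(\theta)\ne0$; otherwise $\hat\epsilon=0$. If $8\mid\lambda$, then $\hat\epsilon=0$, the 3-primary part of $q$ determines $\delta$, and $\epsilon\in\{0,1\}$ records whether $e(\theta)\neq0$. This proves Theorem 3. ∎

Reversing the orientation replaces $(A,\ell,\theta)$ by $(A,\ell,-\theta)$, so this also gives the unoriented classification.

**Corollary 4.** *Let $k\ge2$, and let $E\in\mathcal P(M)$ have Euler class $\psi$. Then $E\simeq\#^{k-1}(S^4\times S^7)$ if and only if $w\in\mathbb Z\psi+24H$. For $k\ge3$, such a bundle exists if and only if $M$ is not exceptional.*

*Proof.* By Theorem 1(b), the condition says that $\lambda(E)=24$, which is clearly necessary. If it holds, then $\epsilon_s(E)=0$ by Theorem 1(c). The only normal form with these invariants is $\#^{k-1}E_{0,0,0}$. The last assertion follows from Theorem 2. ∎

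When $\sigma=24$, the condition holds for every $\psi$. This is Theorem B.
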